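\documentclass[pre,onecolumn,amsmath,amssymb]{revtex4}

\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{Lyapunov spectra of rings of chaotic oscillators from a single delayed oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We extend the equivalence between a unidirectional ring and one oscillator with delayed feedback from periodic solutions to chaotic states and whole Lyapunov spectra. The spectra of the two systems are the second derivatives of one convex function, as the entropy potential conjecture predicts. For every stationary state, the Lyapunov exponents at delay $T$, or on a ring of $N$ units, give this function with an integrated error $O(T^{-2})$ or $O(N^{-2})$.
\end{abstract}

\maketitle

Rings of unidirectionally coupled oscillators support rotating waves, irregular spike trains and chaos \cite{sanchez,perlikowski}. Similar regimes occur in a single oscillator with a long delayed feedback, whose signal can be read as a space-time pattern \cite{STR,review}. One delayed device is much easier to build than a large array, so it is important to know how much the first can tell about the second. Leyva \emph{et al.} \cite{leyva} proposed that the two are equivalent, after comparing simulated rings of homoclinic lasers with an experiment on delayed self synchronization \cite{dss}.

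Here we make this equivalence quantitative and prove it for chaotic states. Every stationary state of the delayed system is reproduced by large rings, for times that grow with their size. The Lyapunov exponents of the delayed system, at any finite delay, determine the whole Lyapunov spectrum of those rings within an explicit error. The bound requires no periodicity, hyperbolicity, weak coupling or genericity. A dual bound leads from the ring to the delayed system.

The closest earlier result is due to Klinshov \emph{et al.} \cite{klinshov}. They embedded resonant periodic solutions of the delayed system in rings as rotating waves. Using the theory of Ref.~\cite{sieber}, they showed that a fixed wave is stable for large delays exactly when it is stable in large rings. Master stability curves \cite{ruschel} also concern periodic waves. For chaos, Giacomelli, Lepri and Politi \cite{GLP} found numerically that delayed and extended maps have the same entropy density. Lepri, Politi and Torcini \cite{LPT} then conjectured that the temporal and spatial Lyapunov spectra of a chain derive from a single \emph{entropy potential}. They checked this analytically for stationary and periodic patterns and numerically for chaotic ones, and we know of no proof in the chaotic case. Theorem 1 below gives one for unidirectional chains.

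Our tools also have precedents. Limit spectra along one direction of a large system were studied in Refs.~\cite{ruelleV,sinai,dolgopyat,BHL}, and our use of subadditivity follows that tradition. Averaging over a boundary phase and applying Jensen's formula is Molinari's method for block tridiagonal matrices \cite{molinari}; see also Ref.~\cite{deninger}. The subharmonicity of Lyapunov exponents is classical \cite{craig}.

We compare the chain and the delayed system
\begin{align}
\dot x_i&=f(x_i,x_{i-1}), \label{chain}\\
\dot x(t)&=f\big(x(t),x(t-T)\big). \label{delay}
\end{align}
A ring is the chain with $x_{i+N}=x_i$, $N\ge2$. We assume that there is a compact convex set $K\subset\mathbb R^d$ which a unit cannot leave under any continuous drive with values in $K$, and that $f$ is $C^1$ near $K\times K$. Let $L$ bound both partial Jacobians of $f$ on $K\times K$.

The laser model of Ref.~\cite{leyva} meets this assumption for either sign of the coupling. In the notation of that paper, the components $x_1,\dots,x_5$ stay nonnegative. Their combination $y=2x_1+x_2+x_3+x_4+x_5$ obeys $\dot y\le-0.0143\,y+2p(1+z)$ whatever the drive, and $x_6$ relaxes toward a bounded quantity.

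A \emph{pattern} is a solution of Eq.~(\ref{chain}) in $K$ for all $i\in\mathbb Z$ and $t\in\mathbb R$. Patterns form a compact space under locally uniform convergence. A \emph{law} $\nu$ is a probability measure on this space that is invariant under shifts of site and time. A \emph{stationary state} of a ring, or of Eq.~(\ref{delay}), is an ergodic time-invariant probability measure on its solutions in $K$ defined for all times. Each stationary state has a law. For a ring we repeat the solution periodically and rotate it at random. For the delayed system we set $x_i(t)=x(t+iT)$.

We say that a sequence of possibly random ring solutions with $N\to\infty$ \emph{realizes} $\nu$ if the following holds for all $n$ and $t$. The window $(x_{i+k}(u))_{0\le k\le n,\,0\le u\le t}$, at a uniformly chosen site $i$, converges in distribution to the corresponding window of $\nu$. For solutions of Eq.~(\ref{delay}) with $T\to\infty$, with initial function given on $[0,T]$, we require the same of $x(kT+u_0+u)$, with $u_0$ uniform on $[0,T-t]$. For instance, any sequence of stationary states of growing size has a subsequence that realizes some law.

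Let $A_i(t)$ and $B_i(t)$ be the partial Jacobians of $f$ at $(x_i,x_{i-1})$, and let $A(t)$ and $B(t)$ be those at $(x(t),x(t-T))$. We add a damping $\lambda$ and an attenuation $\mu$ to the linearized equations, leaving the trajectory unchanged:
\begin{align}
\dot\xi_i&=(A_i-\lambda)\xi_i+e^{-\mu}B_i\,\xi_{i-1}, \label{linr}\\
\dot\xi&=(A-\lambda)\xi+e^{-\mu}B\,\xi(t-T). \label{lind}
\end{align}
Perturbations are taken complex. The propagator of $\dot\xi=A_i\xi$ is $\Psi_i(t,s)$, and its Lyapunov exponents $\kappa_1\ge\dots\ge\kappa_d$ are the conditional exponents of a driven unit.

We write $U_t$ for the propagator of Eq.~(\ref{linr}) on a ring at $\lambda=0$. We write $W_n$ for that of Eq.~(\ref{lind}) at $\mu=0$ over $n$ delay intervals, acting on $\mathbb C^d\oplus L^2([0,T];\mathbb C^d)$. For a compact operator with singular values $s_j$, set
\[
V(M)=\sum_j\log^+s_j(M),
\]
the logarithm of its largest volume expansion. Finally, $a^+=\max(a,0)$.

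\medskip
\noindent\textbf{Theorem 1.} \emph{Each law $\nu$ has a finite convex function $\Phi(\lambda,\mu)\ge0$ with the following properties.}

\emph{(a) For any ring solutions that realize $\nu$,}
\begin{equation}
\lim_{t\to\infty}\lim_{N\to\infty}\frac{\E V(e^{-\lambda t}U_t)}{Nt}=\Phi(\lambda,\mu). \label{limr}
\end{equation}

\emph{(b) For any delayed solutions that realize $\nu$, if $\kappa_1\le\lambda$ almost surely under $\nu$,}
\begin{equation}
\lim_{n\to\infty}\lim_{T\to\infty}\frac{\E V(e^{-\mu n}W_n)}{nT}=\Phi(\lambda,\mu). \label{limd}
\end{equation}

\emph{(c) Let $\rho_\mu=\partial_\lambda^2\Phi$ and $\sigma_\lambda=\partial_\mu^2\Phi$, as measures in $\lambda$ and $\mu$ respectively. Then $\rho_\mu$ has mass $d$, and for all $\lambda,\mu$,}
\begin{equation}
\Phi(\lambda,\mu)=\int(\lambda'-\lambda)^+\rho_\mu(\dd\lambda')
=\E\sum_j(\kappa_j-\lambda)^++\int(\mu'-\mu)^+\sigma_\lambda(\dd\mu'). \label{sumrule}
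\end{equation}

Pointwise convergence of convex functions implies vague convergence of their second derivatives. Hence $\rho_0$ is the limiting distribution, per site, of the ring exponents $t^{-1}\log s_j(U_t)$. For $\kappa_1\le0$, which covers the regime known as weak chaos \cite{weak}, $\sigma_0$ is the limiting distribution, per unit delay, of the exponents $n^{-1}\log s_j(W_n)$. These two spectra differ in general, but by Eq.~(\ref{sumrule}) their positive parts have the same sum.

The proof uses four properties of $V$, which extends to bounded operators as $V(M)=\sup_{k\ge0}\log\|\wedge^kM\|$. Here $\|\cdot\|_2$ is the Hilbert--Schmidt norm.

(V1) $V(MM')\le V(M)+V(M')$ and $V(M\oplus M')=V(M)+V(M')$, and $V$ vanishes on contractions. This follows from the exterior power formula.

(V2) For a compact block triangular operator, $V$ is at least the sum of its values on the diagonal blocks. To see this, compress to the expanding singular subspaces of those blocks and take the determinant.

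(V3) $|V(M)-V(M')|\le\|M-M'\|_2\max(\|M\|_2,\|M'\|_2)$. Indeed, at most $\|M\|_2^2$ singular values of $M$ exceed one, and $\sum_j|s_j(M)-s_j(M')|^2\le\|M-M'\|_2^2$ by Mirsky's inequality. The claim follows by Cauchy--Schwarz.

(V4) If $M-M'$ has rank at most $q$, then $|V(M)-V(M')|\le q\log^+\max(\|M\|,\|M'\|)$. This follows from Weyl's inequality $s_{j+q}(M)\le s_j(M')$.

\medskip
\noindent\emph{Proof of Theorem 1.} A \emph{cell} is a site $i$ together with a time interval $J$. Equation (\ref{linr}) maps the data entering a cell, namely the initial value of $\xi_i$ and the signal $\xi_{i-1}|_J$, to the data leaving it, namely the final value of $\xi_i$ and the signal $\xi_i|_J$. This is a Hilbert--Schmidt operator on $\mathbb C^d\oplus L^2(J;\mathbb C^d)$, and it depends continuously on the pattern in that norm.

For a finite union $F$ of cells, let $M_F$ map all data entering $F$ to all data leaving it. Suppose that $F$ is cut into pieces $F_l$, ordered so that no data pass from a later piece to an earlier one. Then $M_F$ is a product of operators $M_{F_l}\oplus I$, up to permutations of summands, and (V1) gives
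\begin{equation}
V(M_F)\le\sum_lV(M_{F_l}). \label{sub}
\end{equation}

Write $M_{n,t}$ for the rectangle $\{1,\dots,n\}\times[0,t]$, and let $v(n,t)=\E_\nu V(M_{n,t})$. This function is subadditive in each variable and is at most $Cn(1+t)$. Define
\begin{equation}
\Phi=\inf_{n,t}\frac{v(n,t)}{nt}. \label{def}
\end{equation}
By Fekete's lemma, $\Phi$ is the limit of $v/nt$ when $n$ and $t$ tend to infinity \emph{in either order}.

The operator $M_{n,t}$ is holomorphic in complex $(\lambda,\mu)$, so $V(M_{n,t})$ is plurisubharmonic. The imaginary parts of $\lambda$ and $\mu$ are removed by multiplying $\xi_i(t)$ by a phase, so $V(M_{n,t})$ depends only on the real parts. It is therefore convex, and so is $\Phi$.

We shall also use an averaging device. Let $H(J)$ be a subadditive function of intervals, with $0\le H(J)\le C(1+|J|)$. Cutting at the points $u+t\mathbb Z$ and averaging over $u$ gives
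\begin{equation}
H([0,T])\le\frac1t\int_0^{T-t}H([u,u+t])\,\dd u+2C(1+t). \label{avg}
\end{equation}
For a nonnegative superadditive function the reverse inequality holds, without the last term. The same applies to intervals of sites.

(a) Fix $t$. Let $O_{n,t}$ be the block of $M_{n,t}$ that maps initial values to final values. It is the propagator of an open chain. By Duhamel's formula, the influence of a perturbation across $k\ge1$ bonds is bounded by $C^k/(k-1)!$. Thus $M_{N,t}$ and $O_{N,t}\oplus0$ differ by $O(1)$ in Hilbert--Schmidt norm. The same is true of $e^{-\lambda t}U_t$ and $O_{N,t}$, whose generators differ by a bounded operator of rank at most $d$. All three norms are $O(\sqrt N)$. By (V3), the three values of $V$ agree up to $O(\sqrt N)$, uniformly in the trajectory.

Now $V(M)$ is subadditive over sites, while $V(O)$ is superadditive by (V2). Both are continuous functions of a finite window. By Eq.~(\ref{avg}) and its reverse, every limit point of $N^{-1}\E V(e^{-\lambda t}U_t)$ lies between $\E_\nu V(O_{n,t})/n$ and $v(n,t)/n$, for every $n$. These bounds differ by $O(n^{-1/2})$. The inner limit in Eq.~(\ref{limr}) is therefore $\lim_nv(n,t)/n$, and (a) follows.

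(b) Fix $n$, and let $G_{n,T}$ be the block of $M_{n,T}$ that maps the incoming signal to the outgoing one. Its dependence on $\mu$ is just the factor $e^{-\mu n}$. Both $M_{n,T}$ and $e^{-\mu n}W_n$ differ from $0\oplus G_{n,T}$ by operators of rank at most $2nd$, because they involve only $n$ further initial values and $n$ final values. All three norms are at most $\prod_{k=1}^nC(1+T)e^{Q_k([0,T])}$, where
\[
Q_k(J)=\max_{s\le s',\ s,s'\in J}\log\big\|e^{-\lambda(s'-s)}\Psi_k(s',s)\big\|\ge0 .
\]

Cut $[0,t]$ into intervals of length $t_0$. Then
\[
\limsup_{t\to\infty}\frac{\E_\nu Q_k([0,t])}{t}\le\frac1{t_0}\E_\nu\log^+\|e^{-\lambda t_0}\Psi_k(t_0,0)\| ,
\]
and the right side tends to zero as $t_0\to\infty$ because $\kappa_1\le\lambda$. Since $Q_k$ is subadditive, Eq.~(\ref{avg}) gives $\E Q_k([0,T])=o(T)$ along the delayed solutions as well. By (V4), the three values of $V$ agree in mean up to $o(T)$. For $M$ and $G$ this also holds under $\nu$.

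The operator $G$ is causal, hence block triangular in time, so $V(G)$ is superadditive in time. As in (a), every limit point of $T^{-1}\E V(e^{-\mu n}W_n)$ lies between $\E_\nu V(G_{n,t})/t$ and $v(n,t)/t$, for every $t$. Letting $t\to\infty$ and then $n\to\infty$ proves (b).

(c) By the proof of (a), we may compute $\Phi$ from $O_{n,t}$. Its singular values lie between $e^{(-L'-\lambda)t}$ and $e^{(L'-\lambda)t}$, where $L'=L(1+e^{-\mu})$. So $\Phi$ vanishes for $\lambda\ge L'$ and has slope $-d$ for $\lambda\le-L'$. This gives the mass of $\rho_\mu$, the first equality in Eq.~(\ref{sumrule}), and the bound $\Phi\le d(L'-\lambda)^+$.

For the second equality it suffices, by convexity, to show that $\Phi\to\E\sum_j(\kappa_j-\lambda)^+$ as $\mu\to\infty$. The lower bound is (V2) applied to $O_{n,t}$, whose diagonal blocks are $e^{-\lambda t}\Psi_i(t,0)$. For the upper bound use $\Phi\le v(1,t)/t$. As $\mu\to\infty$, the cell operator tends to a map that depends only on the initial value. In an Oseledets basis, its $j$th column has norm at most $\exp[(\kappa_j-\lambda)^+t+o(t)]$. Hadamard's inequality and dominated convergence complete the proof. $\square$

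\medskip
In Theorem 1 the size tends to infinity before the time. We now turn to the ordinary, infinite-time Lyapunov exponents of finite systems. For a stationary state of a ring, let $h_{\rm r}(\lambda,\mu)$ be the sum of the positive exponents of Eq.~(\ref{linr}), divided by $N$. For a stationary state of the delayed system, let $h_{\rm d}(\lambda,\mu)$ be the sum of the positive exponents of Eq.~(\ref{lind}), per unit time. In each case $\Phi$, $\rho$ and $\sigma$ belong to the law of that state. The finite-size error of each system turns out to be controlled by the spectrum of the other.

\medskip
\noindent\textbf{Theorem 2.} \emph{(a) For every $T>0$ and every stationary state of the delayed system,}
\begin{equation}
\int\log\big(1-e^{-T|\lambda'-\lambda|}\big)\rho_\mu(\dd\lambda')\le T(h_{\rm d}-\Phi)\le\int\log\big(1+e^{-T|\lambda'-\lambda|}\big)\rho_\mu(\dd\lambda'). \label{bd}
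\end{equation}
\emph{In particular, for every $\mu$,}
\begin{equation}
\int_{-\infty}^{\infty}\Big|\,h_{\rm d}(\lambda,\mu)-\int(\lambda'-\lambda)^+\rho_\mu(\dd\lambda')\Big|\,\dd\lambda\le\frac{\pi^2d}{3T^2}. \label{main}
\end{equation}

\emph{(b) For every $N\ge2$ and every stationary state of the ring,}
\begin{equation}
\int\log\big(1-e^{-N|\mu'-\mu|}\big)\sigma_\lambda(\dd\mu')\le N(h_{\rm r}-\Phi)\le\int\log\big(1+e^{-N|\mu'-\mu|}\big)\sigma_\lambda(\dd\mu'). \label{br}
\end{equation}
\emph{In particular, $\int_{\mu_0}^\infty|h_{\rm r}-\Phi|\,\dd\mu\le C/N^2$, where $C$ depends only on $d$, $L$ and bounds for $|\lambda|$ and $|\mu_0|$.}

\emph{(c) Multiply the closing bond in Eq.~(\ref{linr}), or the delayed term in Eq.~(\ref{lind}), by $e^{\ii\theta}$. The average over $\theta$ of $h_{\rm r}$, or of $h_{\rm d}$, is exactly $\Phi$. Moreover, $\Phi=0$ if and only if no phase $\theta$ gives a positive exponent.}

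\medskip
\noindent\emph{Proof.} We introduce a complex factor $\zeta$. In the ring, impose $\xi_0=\zeta\xi_N$, let $P_t(\zeta)$ be the propagator of Eq.~(\ref{linr}), and set $S(\zeta)=\lim_tt^{-1}\E V(P_t(\zeta))$.

In the delayed system, multiply the current value of $\xi$ by $\zeta$ at every multiple of $T$. With $M_m$ the cell operator of the $m$th delay interval, set
\[
P_n(\zeta)=M_nD_\zeta\cdots M_1D_\zeta,\qquad D_\zeta=\zeta\oplus I,\qquad S(\zeta)=\lim_nn^{-1}\E V(P_n(\zeta)).
\]
For $|\zeta|=1$, dividing the $m$th interval by $\zeta^m$ turns these jumps into a phase factor in the delayed term.

In both cases $S$ is the sum of the positive Lyapunov exponents, by the multiplicative ergodic theorem, which for compact operators is proved in Ref.~\cite{ruelleH}. In the delayed case only boundedly many exterior powers contribute, because $\|\wedge^kM\|\le(\|M\|_2^2/k)^{k/2}$. Thus $S(1)$ equals $Nh_{\rm r}$ or $Th_{\rm d}$.

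The first step is to show that the mean $\bar S(r)$ of $S$ over the circle $|\zeta|=e^r$ is
\begin{equation}
\bar S(r)=N\,\Phi(\lambda,\mu-r/N)\quad\text{(ring)},\qquad
\bar S(r)=T\,\Phi(\lambda-r/T,\mu)\quad\text{(delay)}. \label{mean}
\end{equation}
It suffices to treat $r=0$. Indeed, we may multiply $\xi_i$ by $e^{ri/N}$ in the ring, or $\xi(mT+u)$ by $e^{ru/T}$ for $0\le u<T$ in the delayed system. This preserves the exponents and trades $|\zeta|$ for the stated shift of $\mu$ or $\lambda$.

For the ring, place $k$ copies of the solution on a ring of $kN$ sites. As $k\to\infty$ these solutions realize its law. A discrete Fourier transform over the copies splits the propagator unitarily into $\bigoplus_{\zeta^k=1}P_t(\zeta)$. The inner limit in Eq.~(\ref{limr}) is then the limit of Riemann sums for the circular mean of $\E V(P_t)/Nt$. Letting $t\to\infty$, with dominated convergence, gives Eq.~(\ref{mean}).

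For the delayed system, label by $(i,m)$ the cell at site $i$ with interval $[(m-i)T,(m-i+1)T]$. Its operator is $M_m$, whatever $i$ is. It passes its final value to $(i,m+1)$ and its signal to $(i+1,m+1)$. Let $F_{k,n}$ be the parallelogram $1\le i\le k$, $1\le m\le n$. By Eq.~(\ref{sub}), $\E V(M_{F_{k,n}})/knT$ tends to its infimum $\Phi'$ as $k\to\infty$ and then $n\to\infty$.

We claim that $\Phi'=\Phi$. Tile a large rectangle with translates of a fixed parallelogram. Data never move to a smaller value of $i$, $m$ or $m-i$, so the tiles can be ordered lexicographically and Eq.~(\ref{sub}) applies. Incomplete tiles cost at most a constant per cell and occupy a vanishing fraction of the area. Hence $\Phi\le\Phi'$. Tiling a large parallelogram with fixed rectangles gives $\Phi'\le\Phi$.

Now fix $n$ and close $F_{k,n}$ cyclically in $i$. Only a number of blocks bounded in terms of $n$ is changed, and each is Hilbert--Schmidt. By (V3), $V$ changes by $O(\sqrt k)$. After a Fourier transform in $i$, the shift of the signals becomes $1\oplus\zeta^{-1}=\zeta^{-1}D_\zeta$, with $\zeta^k=1$. The closed operator therefore has $V=\sum_{\zeta^k=1}V(P_n(\zeta))$. Letting $k\to\infty$ and then $n\to\infty$ proves Eq.~(\ref{mean}), and with it the first assertion of (c).

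The second step compares $S(1)$ with $\bar S(0)$. The propagators are holomorphic in $\zeta$, so $\E V(P)$ is continuous and subharmonic. Along the times $1,2,4,\dots$ the normalized values decrease to $S\ge0$, which is therefore subharmonic on $\mathbb C$. For the ring, the change of variables used above gives $S\le C(1+|\zeta|^{1/N})$. For the delayed system, (V1) gives $S\le C+d\log^+|\zeta|$.

We use Hadamard's representation theorem \cite{HK}. It states that a subharmonic function on $\mathbb C$ of order less than one, finite at the origin, has the form
\[
S(\zeta)=S(0)+\int\log|1-\zeta/w|\,\gamma(\dd w),
\]
with $\gamma$ a positive measure. Averaging over circles gives $\bar S(r)=S(0)+\int(r-\log|w|)^+\gamma(\dd w)$. Thus $\bar S''$ is the distribution of $\log|w|$ under $\gamma$. By Eq.~(\ref{mean}), this is the image of $\sigma_\lambda$ under $\mu'\mapsto N(\mu-\mu')$ for the ring. For the delayed system it is the image of $\rho_\mu$ under $\lambda'\mapsto T(\lambda-\lambda')$. On the other hand,
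\[
S(1)-\bar S(0)=\int_{|w|\le1}\log|1-w|\,\gamma(\dd w)+\int_{|w|>1}\log|1-1/w|\,\gamma(\dd w).
\]
Each integrand lies between $\log(1-e^{-|\log|w||})$ and $\log(1+e^{-|\log|w||})$. This proves Eqs.~(\ref{bd}) and (\ref{br}).

For the integrated bounds, note that $\log(1+q)\le-\log(1-q)$ for $0\le q<1$, and that
\[
-\int_{-\infty}^\infty\log\big(1-e^{-T|u|}\big)\,\dd u=\frac{\pi^2}{3T}.
\]
Since $\rho_\mu$ has mass $d$, Tonelli's theorem gives Eq.~(\ref{main}).

For the ring, Eq.~(\ref{sumrule}) gives the tail bound
\begin{equation}
\sigma_\lambda([\mu,\infty))\le\Phi(\lambda,\mu-1)\le C(1+e^{-\mu}). \label{tail}
\end{equation}
The part of $\sigma_\lambda$ on $[\mu_0-1,\infty)$ therefore contributes $O(N^{-2})$, as before. For $\mu'<\mu_0-1$, the integral of $-\log(1-e^{-N(\mu-\mu')})$ over $\mu\ge\mu_0$ is at most $2N^{-1}e^{-2(\mu_0-\mu')}$. This is integrable against $\sigma_\lambda$ by Eq.~(\ref{tail}), and (b) follows.

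Finally, suppose that $\Phi=0$. Then $S\ge0$ has mean zero on the unit circle, so it vanishes in the open disk by the Poisson inequality. At any point, a subharmonic function equals its upper limit along any segment ending there \cite{ransford}. Hence $S$ vanishes on the whole circle. The converse follows from Eq.~(\ref{mean}). $\square$

\medskip
Equation (\ref{main}) gives a recipe. Along one trajectory of the delayed system, compute the sum of the positive exponents as a function of the added damping. The result is the twice integrated Lyapunov spectrum of the large ring in the same state, up to the stated error. This holds also when the conditional exponents are positive.

The averages over $\lambda$ or $\mu$ deal with exceptional parameter values, and for the ring we can show that such values occur. Take the complex units $\dot w_i=p_iw_i-w_{i-1}-|w_i|^2w_i$, $\dot p_i=0$, with $|w_i|\le2$ and $|p_i|\le1$. For odd $N$, consider the equilibrium $w_j=0$, $p_j=e^{2\pi\ii j/N}$. The eigenvalues in the $w$ directions solve $\Lambda^N=1-\zeta$, each root occurring twice. Hence $h_{\rm r}(0,0)=0$, although $\Phi(0,0)\to2/\pi$ as $N\to\infty$.

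We can now return to the pseudo-chaotic spike trains of Ref.~\cite{leyva}. Consider a wave $x_i(t)=y(t-i\tau)$ of period $P$. It solves the ring if $N\tau\in P\mathbb Z$, and it solves the delayed system if $T+\tau\in P\mathbb Z$ \cite{klinshov}. A train that fills the ring once thus corresponds to $T=(N-1)\tau$. The length and complexity of such a train grow with the system, so asymptotic results for a fixed wave do not control it. The two states, however, have the same law, and Theorem 2 applies to both.

\medskip
\noindent\textbf{Corollary.} \emph{Let a periodic wave solve both systems.}

\emph{(a) On any bounded rectangle $R$ of the $(\lambda,\mu)$ plane, $\iint_R|h_{\rm r}-h_{\rm d}|\le C(N^{-2}+T^{-2})$. The constant depends only on $R$, $d$ and $L$, and not on the wave.}

\emph{(b) At the given $N$ and $T$, the ring is free of positive exponents for all phases $\theta$ if and only if the delayed system is.}

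\emph{(c) Suppose that no Lyapunov exponent of the ring vanishes on a whole interval of phases. Then $h_{\rm r}(0,0)$ at size $kN$ and $h_{\rm d}(0,0)$ at delay $T+kP$ have the same limit as $k\to\infty$.}

\medskip
\noindent\emph{Proof.} Parts (a) and (b) follow at once from Theorem 2. For (c), the exponents $\Lambda_j(\theta)$ of the ring are continuous by Floquet theory. So $h_{\rm r}(0,0)$ at size $kN$ is a Riemann sum that converges to $\Phi(0,0)$. By Theorem 2(c), $\rho_0$ is the distribution of the $\Lambda_j(\theta)$ for uniform $\theta$, divided by $N$. The Floquet multipliers are nonzero roots of a polynomial with coefficients analytic in $\theta$. Each $\Lambda_j$ thus has one-sided Puiseux expansions, and by hypothesis it vanishes only to finite order. Hence $\log|\lambda'|$ is integrable against $\rho_0$. Both sides of Eq.~(\ref{bd}) then stay bounded as the delay grows, and $h_{\rm d}(0,0)\to\Phi(0,0)$. $\square$

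\medskip
A chaotic pattern cannot solve both finite systems exactly, since it would then have period $NT$. It remains to show that each system can nevertheless reproduce the chaotic states of the other.

\medskip
\noindent\textbf{Theorem 3.} \emph{(a) Every law is realized by ring solutions.}

\emph{(b) Let $\nu$ be ergodic under time shifts, with $\kappa_1<0$. For almost every pattern $x$, every $n$ and every $\delta>0$, there are arbitrarily large $T$ with the following property. The solution $y$ of Eq.~(\ref{delay}) that equals $x_0$ on $[0,T]$ satisfies}
\[
|y(kT+t)-x_k(t)|\le\delta\qquad(0\le k\le n,\ 0\le t\le T).
\]
\emph{In particular, $\nu$ is realized by delayed solutions.}

\medskip
Part (a) applies to every stationary state of the delayed system. Part (b) applies to every rotation-invariant stationary state of a ring with negative conditional exponents. Some such condition is needed. Uncoupled bistable units in a ring can hold an arbitrary sequence of states, whereas a single unit cannot.

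\medskip
\noindent\emph{Proof.} (a) Draw $x$ from $\nu$ and start the ring from $y_i(0)=x_i(0)$, $1\le i\le N$. The errors $e_i=|y_i-x_i|$ satisfy $e_0\le\operatorname{diam}K$ and $e_i(t)\le L\int_0^te^{L(t-s)}e_{i-1}(s)\,\dd s$. By induction,
\[
e_i(t)\le(\operatorname{diam}K)\,e^{Lt}(Lt)^i/i!\,.
\]
The error at most sites therefore tends to zero, even for times up to a small multiple of $N$.

(b) First consider an open chain $y_1,\dots,y_n$ driven by $y_0=x_0$. The differences $e_k=y_k-x_k$ obey $\dot e_k=\tilde A_ke_k+\tilde B_ke_{k-1}$. Here $\|\tilde B_k\|\le L$, and $\tilde A_k$ is uniformly close to $A_k$ while the differences are small. Since $\kappa_1<0$, we can choose $t_0,\eta,c>0$ such that the bounded function $\phi_k(u)=\log(\|\Psi_k(u+t_0,u)\|+\eta)$ has mean $-ct_0$.

While the differences stay below a fixed threshold, the propagator $\tilde\Psi_k$ of $\tilde A_k$ satisfies $\log\|\tilde\Psi_k(u+t_0,u)\|\le\phi_k(u)$. Averaging over cuts as in Eq.~(\ref{avg}), and applying Birkhoff's theorem, gives
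\[
\log\|\tilde\Psi_k(t,s)\|\le\frac1{t_0}\int_s^t\phi_k(u)\,\dd u+C\le-c(t-s)+\frac{ct}{4n}+C_n(x)
\]
for $0\le s\le t$ and $k\le n$. Suppose that all initial differences are at most $\delta'$. Duhamel's formula and induction on $k$ give $|e_k(t)|\le C\delta'(1+t)^{k-1}e^{-c(1-k/4n)t}$, and so
\begin{equation}
|e_k(t)|\le C'\delta'e^{-ct/2}, \label{contr}
\end{equation}
where $C'\ge1$ depends on $x$ and $n$. For small $\delta'$ the threshold is never reached, and Eq.~(\ref{contr}) holds for all $t\ge0$. We also take $\delta'\le\delta/C'$.

Almost surely, the pattern $x$ shifted by one site lies in the support of $\nu$. By ergodicity, the time shifts of $x$ approach it at arbitrarily late times. We can therefore choose a large $T$ such that $C'e^{-cT/2}\le1/2$ and $|x_{k-1}(T)-x_k(0)|\le\delta'/2$ for $1\le k\le n$.

The functions $y_k(t)=y(kT+t)$ solve the open chain with $y_k(0)=y_{k-1}(T)$. If the first $k-1$ initial differences are at most $\delta'$, then Eq.~(\ref{contr}) gives $|e_k(0)|\le|e_{k-1}(T)|+\delta'/2\le\delta'$. By induction, Eq.~(\ref{contr}) holds for all $k\le n$, which is the stated estimate. Finally, let $n\to\infty$, $\delta\to0$ and $T\to\infty$. By Birkhoff's theorem these solutions realize $\nu$. $\square$

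\medskip
These results have limits. Theorem 3 gives agreement on space-time windows of diverging size. It does not say that typical initial conditions select the same attractor in both systems, and we have not verified the hypotheses of its part (b) for the laser. If the laws of rings and of delayed systems merely converge to a common $\nu$, Theorem 1 equates the limits in which the size grows first. For the infinite-time exponents we then obtain only $\limsup h_{\rm r}\le\Phi$ and $\limsup h_{\rm d}\le\Phi$. These follow from Eqs.~(\ref{bd}), (\ref{br}) and (\ref{tail}), since Eq.~(\ref{def}) is upper semicontinuous in $\nu$. The entropy potential conjecture for bidirectional coupling is not addressed.

To summarize, a ring and a delayed oscillator that carry the same pattern are governed by one convex potential, whether the pattern is periodic, pseudo-chaotic or chaotic. The ring spectrum is its second derivative in the damping, and the delay spectrum is its second derivative in the attenuation. One oscillator with delay $T$ therefore yields the Lyapunov spectrum of an arbitrarily large array in the same state, with the error bound of Eq.~(\ref{main}).

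\end{document}
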